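\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Cnf}{\mathsf{Cnf}}
\newcommand{\Brw}{\mathsf{Brw}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\CtoB}{\mathsf{CtoB}}
\newcommand{\BtoO}{\mathsf{BtoO}}
\newcommand{\bisim}{\mathsf{bisim}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\node}[2]{\langle #1,#2\rangle}
\newcommand{\val}[1]{[\![#1]\!]}

\title{Connecting Constructive Ordinals via Sets of Predecessors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kraus, Nordvall Forsberg and Xu proved in homotopy type theory that Cantor
normal forms, Brouwer trees and extensional wellfounded orders all have the
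order and arithmetic of ordinals, and that each embeds in the next. The hard
step is to invert the order on Brouwer trees, which they do by a double
induction interleaved with proofs of several of its own properties. We give a
simpler proof of their result. A single recursion computes the set of
predecessors of a tree, and inversion follows because this set grows with the
tree. The same recursion principle yields the arithmetic of Brouwer trees.
Cantor normal forms then inherit wellfoundedness and the correctness of their
arithmetic through the embedding, with no need for subtraction or division.
\end{abstract}

\section{Introduction}

Ordinals measure the length of inductive arguments. Without excluded middle,
what one can do with them depends on how they are presented. Finite notations,
such as the type $\Cnf$ of Cantor normal forms, can be compared by an algorithm
but are not closed under limits. The type $\Ord$ of extensional wellfounded
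orders \cite[\S10.3]{hott} has limits, but no algorithm for comparison.

Between these lies the type $\Brw$ of Brouwer trees of Kraus, Nordvall Forsberg
and Xu~\cite{knx}. It is generated, together with its order, by zero, successor
and limits of increasing sequences, where mutually cofinal sequences have equal
limits. The main result of \cite{knx} is that all three types are extensional
and wellfounded, support ordinal arithmetic, and are linked by structure
preserving embeddings
\[
  \Cnf \longrightarrow \Brw \longrightarrow \Ord .
\]

The difficulty is concentrated in $\Brw$. Its constructors say how to prove an
inequality, whereas one needs to know what follows from an inequality. In
\cite{knx}, a relation $\mathsf{Code}\,x\,y$ equivalent to $x\le y$ is defined
by induction on both trees. To respect the identifications between limits, it
has to be built simultaneously with a map from $x\le y$, with its own
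reflexivity and transitivity, and with further lemmas. The details are left to
an Agda development. The journal version~\cite{knx-journal} keeps this approach,
and recent work on decidability~\cite{gendec} takes the resulting lemmas from
there. We know of no other proof for this type.

Our observation is that the strict order is easier to describe. The predecessors
of the successor of $y$ should be the trees $z\le y$, and this condition can be
stated with the order that $\Brw$ already has. So there is no need to analyse
$z$, and no new relation whose transitivity must be proved.

The viewpoint comes from algebraic set theory, where Joyal and
Moerdijk~\cite{jm} treat ordinals as free structures with suprema and a
successor, and study free structures through their subsets. Predecessors, or the
order itself, are also defined by recursion in other presentations of
ordinals~\cite{cln,vdb}. Here the order is given in advance, as part of a
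quotient inductive-inductive type, and the recursion serves to invert it.

\paragraph*{Contributions}
\begin{itemize}
\item We replace the construction of $\mathsf{Code}$ by one recursion with three
  clauses (Lemma~\ref{lem:pred}).
\item We check the path constructor for limits once (Lemma~\ref{lem:rec}). The
  arithmetic operations, each a mutual construction in \cite{knx}, become
  instances of that lemma.
\item We prove the embedding of $\Cnf$ first and derive the theory of $\Cnf$
  from it. This removes the separate proof of wellfoundedness, as well as the
  subtraction and division algorithms used in \cite{knx} to verify arithmetic.
\end{itemize}

\paragraph*{Scope and Full Proofs}
The main result of \cite{knx} is spread over several statements, which we
collect as Theorems~\ref{thm:order}, \ref{thm:arith}, \ref{thm:ctob}
and~\ref{thm:btoo}. We prove them for the same types and with no additional
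axioms. The accompanying results of \cite{knx} about excluded middle and other
taboos are not our subject. The central argument is given in full in
Section~\ref{sec:core}, and the remaining proofs are in the appendix. No lemma
of \cite{knx} is assumed. Our proofs have not been machine-checked.

\section{Underlying Theory and Notation}

Our setting is homotopy type theory~\cite{hott}, without excluded middle, choice
or resizing. The quantifier $\exists$ is propositionally truncated, and we
extract witnesses from it only when proving propositions. A \emph{poset} is a
set with a proposition-valued partial order. A \emph{subset} of a type is a
family of propositions over it. By univalence, the subsets of a type form a
poset under inclusion, in which countable suprema are unions.

A map is \emph{monotone} if it preserves $\le$, and \emph{strictly monotone} if
it preserves $<$. A sequence $f$ is \emph{increasing} if $f_k<f_{k+1}$ for all
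$k:\N$.

\section{Three Types of Ordinals}

We recall the definitions of \cite{knx}, in lighter notation.

\subsection{Cantor Normal Forms}\label{sec:cnf}

Binary trees are generated by a leaf $0$ and nodes $\node pu$, to be read as
$\omega^p+u$. They are ordered lexicographically: nothing is below $0$, the leaf
$0$ is below every node, and
\[
  \node pu<\node qv \quad\text{iff}\quad p<q \ \text{ or }\ (p=q\text{ and }u<v).
\]
Trees have decidable equality, so they form a set. The order is irreflexive,
transitive and trichotomous by structural induction, since each of these
properties passes to lexicographically ordered pairs. By irreflexivity the two
alternatives above exclude each other, so $<$ is proposition-valued. Hence its
reflexive closure $\le$ is a proposition-valued total order.

Put $\lft(0)=0$ and $\lft\node pu=p$. The type $\Cnf$ is the subset of trees in
which every node $\node pu$ satisfies $\lft(u)\le p$.

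\subsection{Brouwer Trees}

The set $\Brw$ and the proposition-valued relation $\le$ are generated together,
as a quotient inductive-inductive type~\cite{qiit}. The point constructors are
$0$, the successor $Sx$, and $\lim f$ for increasing $f:\N\to\Brw$. Here and
below,
\[
  x<y \quad\text{means}\quad Sx\le y .
\]
The path constructor $\bisim$ gives $\lim f=\lim g$ whenever
$\forall k.\exists n.\,f_k\le g_n$ and $\forall k.\exists n.\,g_k\le f_n$.
The constructors of $\le$ are
\begin{align}
  &0\le x, \tag{R1}\\
  &x\le y\to y\le z\to x\le z, \tag{R2}\\
  &x\le y\to Sx\le Sy, \tag{R3}\\
  &x\le f_k\to x\le\lim f, \tag{R4}\\
  &(\forall k.\,f_k\le x)\to\lim f\le x. \tag{R5}
\end{align}
The eliminator defines a function on trees together with a function on proofs of
$\le$. It asks for one case per constructor, and provides induction hypotheses
for the trees and inequalities in the arguments of that constructor. In
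particular, a proposition about trees can be proved by the cases $0$, $Sx$ and
$\lim f$ alone. This is what we mean by induction on a Brouwer tree.

\subsection{Extensional Wellfounded Orders}

A relation $<$ is \emph{extensional} if elements with the same predecessors are
equal. It is \emph{wellfounded} if every element is accessible, where,
inductively, an element is accessible when all its predecessors are. An element
of $\Ord$ is a small set with a proposition-valued, transitive, extensional and
wellfounded relation.

For $X,Y:\Ord$, the type $X\le Y$ consists of the \emph{simulations}: strictly
monotone maps $h:X\to Y$ such that each $y<h(x)$ is $h(x')$ for some $x'<x$.
Write $Y_{/y}$ for the initial segment $\{y'\mid y'<y\}$. Then $X<Y$ says that
$X$ is isomorphic to $Y_{/y}$ for some $y:Y$.

\section{Ordinal Properties of the Three Types}

\subsection{General Notions}\label{sec:general}

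\begin{definition}
We call $(A,<,\le)$ a \emph{system of ordinals} if:
\begin{enumerate}
\item[(a)] $(A,\le)$ is a poset; $<$ is proposition-valued, transitive and
  irreflexive; $x<y$ implies $x\le y$; and $x<y\le z$ implies $x<z$;
\item[(b)] $<$ is wellfounded, and both $<$ and $\le$ are extensional;
\item[(c)] there are a least element $0$ and a \emph{strong successor} function
  $S$, meaning that $x<y\leftrightarrow Sx\le y$ and
  $x<Sy\leftrightarrow x\le y$.
\end{enumerate}
\end{definition}

Irreflexivity follows from wellfoundedness, and every partial order is
extensional, so neither needs a separate check.

A \emph{limit} is a supremum of an increasing sequence. A system \emph{has
classification} if each element is zero, a successor or a limit. These cases
exclude each other. Successors and limits have predecessors, while $0$ has none.
If $Sy$ were the limit of $f$, then $f_k<f_{k+1}\le Sy$ would give $f_k\le y$
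for all $k$, so that $Sy\le y$ and $y<y$. Moreover $S$ is injective by~(c). Thus
the three-way case distinction is a proposition, even without truncation.

\begin{theorem}\label{thm:order}
$\Cnf$, $\Brw$ and $\Ord$ are systems of ordinals. The first two have
classification, and the order of $\Cnf$ is trichotomous.
\end{theorem}

\subsection{Extensionality and Wellfoundedness}\label{sec:core}

We now prove the theorem for $\Brw$. First, induction on $x$ gives $x\le x$ and
$x\le Sx$. The zero and successor cases are (R1) and (R3). For $x=\lim f$, the
hypotheses give $f_k\le x$ by (R4) and then $f_k\le Sf_k\le Sx$, so (R5)
applies. Consequently $x<Sx$, $f_k<\lim f$, and $<$ is contained in $\le$. By
(R2) and (R3), each of $x<y\le z$ and $x\le y<z$ implies $x<z$. In particular,
$<$ is transitive.

The next lemma is the eliminator of $\Brw$, specialised to posets.

\begin{lemma}[Recursion]\label{lem:rec}
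Let $(A,\sqsubseteq)$ be a poset with least element $\bot$, and let
$s:\Brw\times A\to A$ be monotone in both arguments. Suppose that $a:\N\to A$
has a supremum whenever there is an increasing $f$ with
$s(f_k,a_k)\sqsubseteq a_{k+1}$ for all $k$. Then there is a monotone
$F:\Brw\to A$ with
\[
  F(0)=\bot,\qquad F(Sx)=s(x,F(x)),\qquad F(\lim f)=\sup\nolimits_k F(f_k).
\]
\end{lemma}

\begin{proof}
Apply the eliminator with these three clauses, sending a proof of $x\le y$ to a
proof of $F(x)\sqsubseteq F(y)$. The supremum in the third clause exists, because
the induction hypothesis for $Sf_k\le f_{k+1}$ reads
$s(f_k,F(f_k))\sqsubseteq F(f_{k+1})$. For $\bisim$, the hypotheses say that
each term of either sequence of values lies below some term of the other. The
two sequences therefore have the same upper bounds, and so the same supremum.
The cases (R1)--(R5) hold because, respectively, $\bot$ is least, $\sqsubseteq$
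is transitive, $s$ is monotone, a supremum is an upper bound, and it is the
least one. The truncation cases hold because $A$ is a set and $\sqsubseteq$ is
proposition-valued.
\end{proof}

\begin{lemma}[Predecessors]\label{lem:pred}
In $\Brw$ we have
\[
  \neg(z<0),\qquad z<Sy\leftrightarrow z\le y,\qquad
  z<\lim f\leftrightarrow\exists n.\,z<f_n .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rec} to the poset of subsets of $\Brw$, with
$s(y,U)=\{z\mid z\le y\}$. This $s$ ignores $U$ and is monotone in $y$ by (R2).
We obtain a monotone map $D$ with
\[
  D(0)=\varnothing,\qquad D(Sy)=\{z\mid z\le y\},\qquad
  D(\lim f)=\bigcup\nolimits_n D(f_n).
\]
It suffices to show that $z\in D(y)$ if and only if $z<y$. The forward direction
is an induction on $y$, using (R3) for successors and (R4) for limits.
Conversely, $z<y$ means $Sz\le y$, and so $z\in D(Sz)\subseteq D(y)$.
\end{proof}

This replaces the whole encode-decode construction. Wellfoundedness and
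antisymmetry now follow as they do in \cite{knx}.

\begin{proof}[Proof of Theorem~\ref{thm:order} for $\Brw$]
\emph{Wellfoundedness.} If $z\le y$ and $y$ is accessible, then so is $z$, since
its predecessors are predecessors of $y$. Now use induction and
Lemma~\ref{lem:pred}. The tree $0$ has no predecessors, those of $Sy$ are at
most $y$, and each predecessor of $\lim f$ is below some $f_n$. In every case
all predecessors are accessible.

\emph{Antisymmetry.} Suppose $x\le y\le x$, so that $x$ and $y$ have the same
predecessors. We use induction on $x$ and cases on $y$, applying
Lemma~\ref{lem:pred} each time.
\begin{itemize}
\item If one tree is $0$, the other has no predecessor, so it is $0$ too.
\item If $x=Sx'$ and $y=Sy'$, then $x'\le y'\le x'$, so $x'=y'$ by induction.
\item If $x=Sx'$ and $y=\lim g$, then $x'<g_n$ for some $n$. Thus
  $x\le g_n<y\le x$, contradicting irreflexivity. The opposite case is
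  symmetric.
\item If $x=\lim f$ and $y=\lim g$, then each $f_k$ is below some $g_n$ and vice
  versa, so $\bisim$ gives $x=y$.
\end{itemize}

\emph{Extensionality.} By antisymmetry, it is enough to prove
\begin{equation}\label{eq:incl}
  x\le y\ \leftrightarrow\ \forall z.\,(z<x\to z<y).
\end{equation}
The forward direction is (R2). For the converse, take cases on $x$. For $0$ use
(R1). For $Sx'$ put $z=x'$. For $\lim f$ put $z=f_k$ and use (R5).

Finally, condition (c) holds by (R1), the definition of $<$ and
Lemma~\ref{lem:pred}. Since $\lim f$ is the supremum of $f$, classification
follows by induction.
\end{proof}

\subsection{Arithmetic}\label{sec:arith}

Zero and successors are unique in a system of ordinals. Writing $1=S0$, the
specification of arithmetic in \cite{knx} therefore takes the following form.

\begin{definition}\label{def:arith}
\emph{Addition}, \emph{multiplication} and \emph{exponentiation with base $c$}
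are operations satisfying
\begin{align*}
  c+0&=c, & c\cdot0&=0, & c^0&=1,\\
  c+Sx&=S(c+x), & c\cdot Sx&=c\cdot x+c, & c^{Sx}&=c^x\cdot c,
\end{align*}
and the following \emph{limit clause} whenever $a$ is the limit of an increasing
sequence $f$. If $F$ is $c+(-)$, or $c\cdot(-)$, or $c^{(-)}$ with $c\ne0$, then
any supremum of $F\circ f$ equals $F(a)$. For base zero, $0^a=0$.
\end{definition}

\begin{theorem}\label{thm:arith}
All three systems have addition and multiplication. Exponentiation exists on
$\Brw$ for every base, and on $\Cnf$ for the base $\omega=\node{\node00}0$. On
$\Brw$ and $\Cnf$ these operations are unique.
\end{theorem}

In the appendix we construct operations that satisfy the limit clause in a
stronger form:
\begin{equation}\label{eq:cont}
  \text{if $a$ is the limit of $f$, then $F(a)$ is the supremum of $F\circ f$.}
\end{equation}
Uniqueness then follows from Theorem~\ref{thm:order}, for each operation in
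turn. Let $G$ be another solution, and prove $G(a)=F(a)$ by wellfounded
induction and classification. The equations settle zero, successors, and limits
for base zero. In the remaining case $a$ is the limit of some $f$, and
$G\circ f=F\circ f$ by induction. By \eqref{eq:cont} this sequence has supremum
$F(a)$, so the limit clause for $G$ gives $G(a)=F(a)$.

\section{Embeddings Between the Notions}

\subsection{From Cantor Normal Forms to Brouwer Trees}

In $\Brw$, write $n$ for $S^n0$ and $\omega$ for the limit of these numerals.
The map $\CtoB:\Cnf\to\Brw$, which we abbreviate to $\val-$, is given by
\[
  \val0=0,\qquad \val{\node pu}=\omega^{\val p}+\val u .
\]

\begin{theorem}\label{thm:ctob}
$\CtoB$ is injective, preserves and reflects $<$ and $\le$, and commutes with
addition, multiplication and exponentiation with base $\omega$. Its values are
below $\varepsilon_0=\lim t$, where $t_0=\omega$ and $t_{k+1}=\omega^{t_k}$.
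\end{theorem}

We use this embedding to prove Theorems~\ref{thm:order} and~\ref{thm:arith} for
$\Cnf$. The limit clause needs some care, since preservation of arbitrary limits
by $\CtoB$ is tied to Markov's principle~\cite{knx-journal}. It turns out to be
enough that each limit in $\Cnf$ has \emph{one} sequence whose limit is
preserved. Trichotomy then deals with all other sequences.

\subsection{From Brouwer Trees to Extensional Wellfounded Orders}

By Section~\ref{sec:core}, $(\Brw,<)$ is an element of $\Ord$. Put
$\BtoO(x)=\Brw_{/x}$.

\begin{theorem}\label{thm:btoo}
$\BtoO:\Brw\to\Ord$ is injective, preserves and reflects $<$ and $\le$, and
preserves limits.
\end{theorem}

The reason is that, on both sides, $\le$ is inclusion of sets of predecessors
and limits are unions of them.

\section{Conclusions and Future Directions}

The order theory of Brouwer trees rests on the monotonicity of one map into
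their subsets. That map and the arithmetic operations come from a single use of
the eliminator, whereas the authors of \cite{knx} note that reducing their
mutual definitions to eliminators would take further work. It would be natural
to try the same argument for the higher number classes that they propose, since
the predecessors of a larger limit should again form a union.

\begin{thebibliography}{99}

\bibitem{qiit} T.~Altenkirch, P.~Capriotti, G.~Dijkstra, N.~Kraus and
F.~Nordvall Forsberg. Quotient inductive-inductive types. In \emph{FoSSaCS},
2018.

\bibitem{vdb} B.~van den Berg. Initial algebras from constructive ordinals.
arXiv:2607.25460, 2026.

\bibitem{cln} T.~Coquand, H.~Lombardi and S.~Neuwirth. Constructive theory of
ordinals. arXiv:2201.04352, 2022.

\bibitem{escardo} M.~H.~Escard\'o et al. Ordinals in univalent type theory in
Agda notation. Part of the \emph{TypeTopology} library, since 2018.

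\bibitem{huffman} B.~Huffman. Countable ordinals. \emph{Archive of Formal
Proofs}.

\bibitem{gendec} T.~de Jong, N.~Kraus, A.~Mohammadzadeh and F.~Nordvall
Forsberg. Generalized decidability via Brouwer trees. In \emph{LICS}, 2026.
arXiv:2602.10844.

\bibitem{exp} T.~de Jong, N.~Kraus, F.~Nordvall Forsberg and C.~Xu.
Constructive ordinal exponentiation. arXiv:2501.14542.

\bibitem{jm} A.~Joyal and I.~Moerdijk. \emph{Algebraic Set Theory}. Cambridge
University Press, 1995.

\bibitem{knx} N.~Kraus, F.~Nordvall Forsberg and C.~Xu. Connecting constructive
notions of ordinals in homotopy type theory. In \emph{MFCS}, 2021.
arXiv:2104.02549.

\bibitem{knx-journal} N.~Kraus, F.~Nordvall Forsberg and C.~Xu. Type-theoretic
approaches to ordinals. \emph{Theoretical Computer Science} 957, 2023.
arXiv:2208.03844.

\bibitem{hott} The Univalent Foundations Program. \emph{Homotopy Type Theory:
Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

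\end{thebibliography}

\appendix

\section{Proofs for Brouwer Trees}

We organise arithmetic around normal functions, as is customary in the classical
theory (see e.g.\ \cite{huffman}). Call $F:\Brw\to\Brw$ \emph{continuous} if it
is monotone and satisfies \eqref{eq:cont}, and \emph{normal} if it is also
strictly monotone. A normal $F$ satisfies $F(\lim f)=\lim(F\circ f)$. Constant
maps are continuous. If $G$ is continuous and $F$ is normal or constant, then
$G\circ F$ is continuous.

\begin{lemma}[Iteration]\label{lem:iter}
Let $b:\Brw$, and let $h:\Brw\to\Brw$ be monotone with $x<h(x)$ for all
$x\ge b$. There is a normal $F$ with $F(0)=b$ and $F(Sx)=h(F(x))$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rec} to the poset $\{x\mid b\le x\}$ with $s(y,x)=h(x)$.
A sequence in this poset with $h(a_k)\le a_{k+1}$ is increasing, so it has the
supremum $\lim a$. The resulting $F$ is continuous, and $x<y$ gives
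$F(x)<h(F(x))=F(Sx)\le F(y)$.
\end{proof}

To prove $F\le G$ or $F=G$ pointwise for continuous maps, only the zero and
successor steps of the induction need checking, because the limit step follows
by taking suprema. We call this \emph{comparison}.

\begin{proof}[Proof of Theorem~\ref{thm:arith} for $\Brw$]
Each $c$ satisfies exactly one of $c=0$ and $c>0$, by cases on $c$. In the
second case either $c=1$ or $c>1$: for $c=Sc'$ decide whether $c'=0$, and for
$c=\lim f$ use $f_0<f_1<c$.

Define $c+(-)$ by iterating $S$ from $c$. By comparison, $c\le d$ implies
$c+x\le d+x$. For $c>0$ we have $x=x+0<x+c$, so we may define $c\cdot(-)$ by
iterating $(-)+c$ from $0$. Put $0\cdot x=0$. By comparison, $c\le d$ implies
$c\cdot x\le d\cdot x$. Comparison also gives, in this order,
\begin{gather*}
  0+x=x,\qquad 1\cdot x=x,\qquad (c+d)+x=c+(d+x),\\
  c\cdot(d+x)=c\cdot d+c\cdot x,\qquad (c\cdot d)\cdot x=c\cdot(d\cdot x).
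\end{gather*}
Indeed, in each law both sides are continuous in $x$, agree at $0$, and pass
from $x$ to $Sx$ by the same map. That map is $S$ in the first three laws,
$(-)+c$ in the fourth (by the third), and $(-)+c\cdot d$ in the fifth (by the
fourth). Note also that $x\cdot1=0+x=x$.

For $c>1$ and $x\ge1$ we have $x=x\cdot1<x\cdot c$, so we may define $c^{(-)}$
by iterating $(-)\cdot c$ from $1$. Finally put $1^x=1$, $0^0=1$, and $0^x=0$
for $x>0$. All equations of Definition~\ref{def:arith} hold. Every map other
than $0^{(-)}$ is normal or constant, so it satisfies \eqref{eq:cont}.
\end{proof}

As in \cite{knx}, the link with normal forms is made by the classical absorption
properties of the powers of $\omega$.

\begin{lemma}[Absorption]\label{lem:abs}
\leavevmode
\begin{enumerate}
\item[(a)] If $\alpha<\omega^x$, then $\alpha+\omega^x=\omega^x$. Hence
  $\alpha,\beta<\omega^x$ implies $\alpha+\beta<\omega^x$.
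\item[(b)] If $\omega^x\le\alpha<\omega^{Sx}$ and $y>0$, then
  $\alpha\cdot\omega^y=\omega^{x+y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\omega^x=0+\omega^x\le\alpha+\omega^x$. We prove the reverse
inequality by induction on $x$, using Lemma~\ref{lem:pred}. If $x=0$, then
$\alpha=0$. If $x=Sy$, then $\omega^x=\lim_n\omega^y\cdot n$, so
$\alpha<\omega^y\cdot m$ for some $m$. Thus
$\alpha+\omega^y\cdot n\le\omega^y\cdot(m+n)\le\omega^x$ for all $n$. If
$x=\lim f$, then $\alpha<\omega^{f_n}$ for all sufficiently large $n$, and for
these $\alpha+\omega^{f_n}\le\omega^{f_n}\le\omega^x$ by induction. In both
cases, take the supremum over $n$. The second claim follows from
$\alpha+\beta<\alpha+\omega^x$.

(b) Use induction on $y$. For $y=S0$ we have $\omega^y=\omega$. By (a),
$\omega^x\cdot n\le\alpha\cdot n<\omega^{Sx}$ for all $n$, and taking suprema
gives $\alpha\cdot\omega=\omega^{Sx}$. For $y=Sy'$ with $y'>0$,
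\[
  \alpha\cdot\omega^y=(\alpha\cdot\omega^{y'})\cdot\omega
  =\omega^{x+y'}\cdot\omega=\omega^{x+y}.
\]
For $y=\lim f$, both sides are continuous in $y$, and by induction they agree at
$f_k$ for all $k\ge1$.
\end{proof}

\section{Proofs for Cantor Normal Forms}

We use the standard operations, as given in \cite{knx}. Put
$\omega^a=\node a0$, $0+a=a+0=a$ and $0\cdot a=a\cdot0=0$. For $a=\node pu$ and
$b=\node qv$, put
\[
  a+b=\begin{cases} b&\text{if }p<q,\\ \node p{u+b}&\text{if }q\le p,\end{cases}
  \qquad
  a\cdot b=\begin{cases} a+a\cdot v&\text{if }q=0,\\
                         \omega^{p+q}+a\cdot v&\text{if }q>0.\end{cases}
\]
Since $\lft(u+b)$ is $\lft(u)$ or $q$, sums of normal forms are normal forms by
induction. Hence so are products. We first prove Theorem~\ref{thm:ctob} for
these operations, and then deduce that they meet Definition~\ref{def:arith}.

\begin{proof}[Proof of Theorem~\ref{thm:ctob}]
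\emph{Order.} We show by induction on $a$ that $\val a<\val b$ for all
$b=\node qv$ with $a<b$. If $a=0$, use $0<\omega^{\val q}\le\val b$. Let
$a=\node pu$. If $p=q$ and $u<v$, use the hypothesis for $u$ and strict
monotonicity of $\omega^{\val p}+(-)$. If $p<q$, then $u<\node q0$, because
$\lft(u)\le p<q$. The hypotheses for $p$ and $u$ show that $\omega^{\val p}$ and
$\val u$ are both below $\omega^{\val q}$. Lemma~\ref{lem:abs}(a) gives
$\val a<\omega^{\val q}\le\val b$.

So $\val-$ preserves $<$, and therefore $\le$. By trichotomy in $\Cnf$ and
irreflexivity in $\Brw$, it is injective and reflects both relations.

\emph{Arithmetic.} We have $\val{\omega^a}=\omega^{\val a}$ by definition. Sums
and products with an argument $0$ are preserved, since the same equations hold
in $\Brw$. So let $a=\node pu$ and $b=\node qv$.

For addition, use induction on $a$. If $p<q$, then $\val a<\omega^{\val q}$ as
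above, so $\val a+\val b=\val b$ by associativity and Lemma~\ref{lem:abs}(a).
Otherwise $\val{a+b}=\omega^{\val p}+(\val u+\val b)=\val a+\val b$.

In particular $\val{p+1}=S\val p$, where $1=\node00$. Hence $p<p+1$, so
$a<\node{p+1}0$ and
\begin{equation}\label{eq:lead}
  \omega^{\val p}\le\val a<\omega^{S\val p}.
\end{equation}
For multiplication, use induction on $b$. Distributivity gives
$\val a\cdot\val b=\val a\cdot\omega^{\val q}+\val a\cdot\val v$. The first
summand is $\val a$ if $q=0$, and otherwise it is $\omega^{\val p+\val q}$ by
\eqref{eq:lead} and Lemma~\ref{lem:abs}(b). The second is $\val{a\cdot v}$ by
induction. As addition is preserved, the sum is $\val{a\cdot b}$.

\emph{The bound.} The sequence $t$ is increasing, since
$t_0=\omega^1<\omega^\omega=t_1$ and $\omega^{(-)}$ is strictly monotone. Each
$\val a$ is below some $t_k$, by induction on $a$: we have $0<t_0$, and
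$\val p<t_k$ implies $\val{\node pu}<t_{k+1}$ by \eqref{eq:lead}.
\end{proof}

We now identify $\Cnf$ with its image in $\Brw$. It is a subset with the induced
orders, contains $0$, and is closed under $S$, $+$, $\cdot$ and $\omega^{(-)}$.
The symbol $\lim$ always refers to $\Brw$. The sequences in the next lemma are
the usual fundamental sequences, which also appear in \cite{knx}.

\begin{lemma}\label{lem:fund}
For every $a\in\Cnf$, either $a=0$, or $a=Sb$ with $b\in\Cnf$, or there exists
an increasing sequence $g$ in $\Cnf$ with $a=\lim g$.
\end{lemma}

\begin{proof}
Use structural induction, and let $a=\omega^p+u$. If $u=Sb$, then
$a=S(\omega^p+b)$. If $u=\lim g$, then $a=\lim_n(\omega^p+g_n)$. If $u=0$, then
$a$ is $S0$, $\lim_n\omega^b\cdot n$ or $\lim_n\omega^{g_n}$, according as $p$
is $0$, $Sb$ or $\lim g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order} for $\Cnf$]
Condition (a) and trichotomy hold by Section~\ref{sec:cnf}, and an irreflexive
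trichotomous relation is extensional. Wellfoundedness and condition (c) restrict
from $\Brw$ to the subset $\Cnf$. Lemma~\ref{lem:fund} gives classification,
since a supremum in $\Brw$ that lies in $\Cnf$ is also a supremum there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith} for $\Cnf$]
The zero and successor equations are inherited from $\Brw$. To prove
\eqref{eq:cont}, let $F$ be $c+(-)$, $c\cdot(-)$ or $\omega^{(-)}$, with
$c\in\Cnf$. Let $a$ be the limit \emph{in $\Cnf$} of an increasing sequence $f$.
By Section~\ref{sec:general}, $a$ is neither zero nor a successor in $\Cnf$, so
$a=\lim g$ with $g$ as in Lemma~\ref{lem:fund}.

By monotonicity, $F(a)$ is an upper bound of $F\circ f$. Let $b\in\Cnf$ be
another, and fix $n$. Suppose that $b<F(g_n)$. Then $g_n\le f_i$ is impossible
for every $i$, as it would give $F(g_n)\le F(f_i)\le b$. By trichotomy $g_n$ is
an upper bound of $f$, so $a\le g_n<a$, a contradiction. By trichotomy again,
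$F(g_n)\le b$. This holds for all $n$, so continuity of $F$ on $\Brw$ gives
$F(a)\le b$.
\end{proof}

\section{Proofs for Extensional Wellfounded Orders}

The facts about $\Ord$ below are standard, as is the method of computing initial
segments \cite{hott,escardo,exp}. We include proofs for completeness. We quote
only that simulations are injective \cite[Lemma~10.3.12]{hott}, and that there
is at most one simulation between two given elements of $\Ord$
\cite[Lemma~10.3.16]{hott}. By univalence, isomorphic elements of $\Ord$ are
equal. Directly from the definitions, a downward closed subset of $X:\Ord$ is
again in $\Ord$, and its inclusion is a simulation.

\begin{lemma}\label{lem:ord}
Let $X$, $Y$ and $X_0,X_1,\ldots$ be in $\Ord$.
\begin{enumerate}
\item[(a)] The map $x\mapsto X_{/x}$ is injective, and it preserves and reflects
  $<$.
\item[(b)] $X\le Y$ if and only if every $Z<X$ satisfies $Z<Y$.
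\item[(c)] $X$ is the supremum of the $X_i$ if and only if
  $Z<X\leftrightarrow\exists i.\,Z<X_i$ for all $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By uniqueness of simulations, an isomorphism $X_{/x}\cong X_{/y}$ commutes
with the inclusions into $X$. So $x$ and $y$ have the same predecessors and are
equal. Since $(X_{/x})_{/x'}=X_{/x'}$, the predecessors of $X_{/x}$ are exactly
the $X_{/x'}$ with $x'<x$. With injectivity, this gives the second claim.

(b) A simulation $h$, being injective, restricts to isomorphisms
$X_{/x}\cong Y_{/h(x)}$. Conversely, define $h(x)$ as the unique element with
$X_{/x}=Y_{/h(x)}$. Comparing the predecessors of the two sides and using (a)
shows that $h$ is a simulation.

(c) The backward direction follows from (b). Let $X$ be the supremum, and let
$L$ be the downward closed subset $\{x\mid\exists i.\,X_{/x}<X_i\}$. As
$X_i\le X$, the predecessors of $L$ are exactly the $Z$ with
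$\exists i.\,Z<X_i$. So $L$ is an upper bound of the $X_i$, and $X\le L\le X$.
By (b), $X$ and $L$ have the same predecessors.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:order} and~\ref{thm:arith} for $\Ord$]
\emph{Order.} Simulations include identities and compose. By uniqueness, $\le$
is proposition-valued and simulations in opposite directions are mutually
inverse. So $\le$ is a partial order, which makes $\Ord$ a set. By
Lemma~\ref{lem:ord}(a) and its proof, $<$ is proposition-valued and transitive,
and each $X_{/x}$ is accessible by wellfounded induction on $x$. Hence every $X$
is accessible. Lemma~\ref{lem:ord}(b) gives extensionality and the two
conditions relating $<$ to $\le$. The empty order is least.

\emph{Sums and products.} Let $C+X$ be the disjoint union, with $C$ placed below
$X$. Let $C\cdot X$ be $C\times X$, where $(c,x)<(c',x')$ if $x<x'$, or $x=x'$
and $c<c'$. Both relations are proposition-valued and transitive. The sum is
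wellfounded by induction on $C$ and then on $X$. The product is wellfounded by
induction on $X$ with an inner induction on $C$.

In the sum, extensionality holds within each summand, and an element of $C$
precedes every element of $X$ but not itself. So the sum is extensional. In the
product, let $(c,x)$ and $(c',x')$ have the same predecessors. If $z<x$, then
$(c',z)$ is below $(c,x)$, hence below $(c',x')$, which forces $z<x'$. By
symmetry and extensionality $x=x'$. The predecessors with second coordinate $x$
then show that $c=c'$.

\emph{Successors and the specification.} Let $1$ be the one-point order. The
predecessors of $X+1$ are $X$ and the predecessors of $X$. By
Lemma~\ref{lem:ord}(b), $X<Y\leftrightarrow X+1\le Y$, and $Z<X+1$ implies
$Z\le X$. This is what \cite{knx} requires of a strong successor $SX=X+1$.%
\footnote{For $\Ord$, the second equivalence in condition (c) of
Definition~1 is to be read as this one implication, exactly as in \cite{knx},
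and Theorem~\ref{thm:order} asserts only that. Its converse, which holds in
$\Cnf$ and $\Brw$, is not constructively valid in $\Ord$. The arguments of
Section~\ref{sec:general} use only the implication stated here.}
The zero and successor equations of Definition~\ref{def:arith} are the evident
isomorphisms. Computing initial segments gives
\begin{align*}
  Z<C+X\ &\leftrightarrow\ Z<C\ \text{ or }\ \exists X'<X.\ Z=C+X',\\
  Z<C\cdot X\ &\leftrightarrow\ \exists X'<X.\ \exists C'<C.\ Z=C\cdot X'+C'.
\end{align*}
Let $X$ be the supremum of the $X_i$. By Lemma~\ref{lem:ord}(c), each right-hand
side holds for $X$ if and only if it holds for some $X_i$. A second application
of Lemma~\ref{lem:ord}(c) gives \eqref{eq:cont}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:btoo}]
Lemma~\ref{lem:ord}(a), with $X=\Brw$, shows that $\BtoO$ is injective and that
it preserves and reflects $<$. The predecessors of $\BtoO(x)$ are the $\BtoO(z)$
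with $z<x$. So by Lemma~\ref{lem:ord}(b), $\BtoO(x)\le\BtoO(y)$ holds if and
only if every $z<x$ satisfies $z<y$. By \eqref{eq:incl}, this is equivalent to
$x\le y$. Finally, limits are preserved by Lemma~\ref{lem:pred} and
Lemma~\ref{lem:ord}(c).
\end{proof}

\end{document}
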